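# Interaction Graphs: Nondeterministic Automata, a Short Proof and a Correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seiller characterised the complements of the languages of two-way nondeterministic $k$-head automata by finite graphings over an action of the symmetric group on $k$ letters. This paper proves a corrected form of that characterisation, at every level, from one lemma and two direct simulations. Some correction is unavoidable. With the printed definitions the statement holds for $k=1$ but fails for every $k\geq 2$, because measurable edge sources let a finite graphing compute any language. We restrict the sources, as the original argument tacitly does. The original test then characterises the regular languages and coNLogspace. The intermediate levels are obtained exactly under either a reset condition on machines or a modified test.

## 1 Introduction

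Implicit computational complexity, in the tradition of Bellantoni and Cook [2], describes a complexity class by the operations a program may use. Girard [5] proposed to find such descriptions in the geometry of interaction, and Aubert and Seiller [1] carried this out for coNLogspace, using finite permutations acting on an operator algebra.

Seiller [8] then moved to *graphings*, which are graphs whose edges are maps on a measure space. He introduced monoids $\mathfrak m_1\subset\mathfrak m_2\subset\dots\subset\mathfrak m_\infty$ of such maps and an acceptance test $\mathcal T_-$. Write $\mathbf{Pred}(\mathfrak m_i)$ for the class of languages computed by finite $\mathfrak m_i$-graphings with respect to this test. His main theorem reads

$$\mathbf{Pred}(\mathfrak m_i)=\mathrm{co2NFA}(i)\qquad\text{for all } i\in\{1,2,\dots,\infty\}.\tag{S}$$

We refer throughout to the arXiv version of [8]. The definitions and the theorem are restated in [10], which extends the same method to other models. We know of no other proof.

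### Contributions and Outline

Statement (S) cannot be proved as printed. It is true for $i=1$ (Theorem 10), but for $i\ge2$ its left-hand side contains every language (Theorem 9). The argument in [8] tacitly assumes that machines are *plain*, meaning that an edge cannot inspect the real coordinates of a point. Its method of detecting cycles also needs machines to be *anchored*, meaning that rejection can be witnessed with all heads on the end-marker (Remark 7).

For plain machines, Theorem 11 establishes (S):

- with the original test, for $i=1$ and $i=\infty$;
- with the original test, for all $i$, if machines are anchored;
- for all $i$ and without anchoring, if $\mathcal T_-$ is replaced by one fixed test $\mathcal T_{\rm rot}$.

One reading of (S) is not settled here. For unanchored plain machines, the original test and $2\le k<\infty$, we prove only that the class lies between $\mathrm{co2NFA}(k)$ and $\mathrm{co2NFA}(2k)$.

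The whole proof of the characterisation is Lemma 3 with Theorems 5 and 6. It dispenses with the trefoil property, the normalisation to essential machines and the separate uniformity argument of [8]. The machine simulating an automaton no longer stores a permutation in its state: its states are just the automaton's transitions, plus one.

Several ideas are borrowed. Reduction to a finite object goes back to [1, 5]. The decomposition into cubes and the storage of the symbols last read are in [8]. Adapting the test to obtain completeness is an idea of [10], where a different test is used. Doubling the heads to store a configuration is folklore.

Sections 2 and 3 fix the model and reduce the tests to finite graphs. Section 4 gives the two simulations and then examines arbitrary sources. The conclusion assembles the characterisation.

## 2 Interaction Graphs Models

We recall from [8, 9] only what is needed.

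### 2.1 Basic Definitions

Let $X=\mathbb Z\times[0,1)^{\{1,2,\dots\}}$, with the product of counting and Lebesgue measures. The *microcosm* $\mathfrak m_k$ consists of the maps

$$(z,x)\mapsto(z+z_0,\sigma x),\qquad z_0\in\mathbb Z,\quad\sigma\in\mathfrak S_k,$$

where $(\sigma x)_l=x_{\sigma^{-1}(l)}$ for $l\le k$ and the other coordinates are fixed. We put $\mathfrak m_\infty=\bigcup_k\mathfrak m_k$.

A *graphing* has a support $V\subseteq X$, a finite set of states called its *dialect*, and countably many edges. An edge has a measurable source in $V$, an input state, an output state, a weight, and a map sending its source into $V$. In an *$\mathfrak m$-graphing* these maps belong to $\mathfrak m$. All maps in this paper are measure-preserving bijections of $X$. Graphings are identified up to null sets and up to splitting an edge along a partition of its source.

Only two weights occur: the unit $1$ and an idempotent $\mathbf 1$. As in the proofs of [8], a product containing $\mathbf 1$ equals $\mathbf 1$, and the two weights have values $m(1)=0$ and $m(\mathbf 1)=1$.

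### 2.2 Paths and Execution

An *alternating path* $\pi$ between $F$ and $G$ is a sequence of edges taken alternately from $F$ and $G$, in which successive edges of the same graphing have matching states. Its weight $\omega_\pi$ is the product of their weights. A *trajectory* is obtained by applying these edges in turn to a point, each within its source. This defines a partial map $\phi_\pi$.

Suppose that $G$ has one state and that its support lies in that of $F$. The *execution* $F::G$ has the dialect of $F$. Its edges are the alternating paths, restricted to the trajectories that start and end outside the support of $G$.

A *cycle* is an alternating path of even length whose states also match cyclically. A trajectory is *closed* if it follows a cycle and returns to its starting point.

### 2.3 Orthogonality

The *measurement* of two graphings is

$$[\![F,G]\!]=\sum_\pi\int_{\operatorname{supp}\pi}\frac{m\big(\omega_\pi^{\rho_\pi(x)}\big)}{\rho_\pi(x)}\,dx .$$

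The sum runs over representatives of cycles up to rotation. The set $\operatorname{supp}\pi$ consists of the periodic points of $\phi_\pi$, and $\rho_\pi$ is their period [9; 10, §2.2]. Two *projects* $(a,F)$ and $(b,G)$, with $a,b$ real and equal supports, are *orthogonal* if $a+b+[\![F,G]\!]\notin\{0,\infty\}$.

Suppose that all weights of $R$ are $1$ and all weights of $T$ are $\mathbf 1$. Then:

> $(\ast)$ $(0,R)$ is orthogonal to $(\zeta,T)$ for all real $\zeta\neq0$ if and only if the starting points of closed trajectories between $R$ and $T$ form a null set.

Indeed, the first condition says that $[\![R,T]\!]=0$. There are countably many cycles, and each integrand is $1/\rho_\pi>0$. Rotating a cycle or taking a power of it does not change whether its support is null.

## 3 Words, Machines, Tests

### 3.1 Representation of Binary Words

Let $\Gamma=\{\star,0,1\}$. There are eight *ports*: the six word ports $(s,d)$ with $s\in\Gamma$ and $d=\pm1$, and the result ports $\mathtt a$ and $\mathtt r$. The directions $+$ and $-$ are called Out and In in [8]. We identify the ports with distinct integers and write $\langle f\rangle$ for the set of points of $X$ with integer coordinate $f$.

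A binary word $w=a_1\cdots a_{n-1}$ is written on the circle $\mathbb Z_n$, with the marker $a_0=\star$. To obtain a *representation* $W$ of $w$, choose $N\ge n$ and distinct cells

$$I_j=[h_j/N,(h_j+1)/N),\qquad j\in\mathbb Z_n,\quad h_j\in\{0,\dots,N-1\}.$$

Then $W$ is the one-state graphing on the word ports with one edge of weight $1$ for each pair $(j,d)$. This edge applies to the points of $\langle(a_j,d)\rangle$ with $x_1\in I_j$. It moves them to the port $(a_{j+d},-d)$ and translates $x_1$ from $I_j$ to $I_{j+d}$. In particular, it preserves every *offset* $Nx_l\bmod 1$.

### 3.2 Predicate Machines and Tests

**Definition 1 (Machines).** An *$\mathfrak m_i$-machine* is an $\mathfrak m_i$-graphing supported on the eight ports, with finitely many edges, all of weight $1$. After splitting edges, each source lies in a single port. We write

$$(f,q)\xrightarrow{\sigma}(f',q')$$

for an edge from port $f$ and state $q$ to port $f'$ and state $q'$ that permutes coordinates by $\sigma$. The machine is *plain* if the source of every such edge is the whole of $\langle f\rangle$.

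In [8], machines must also have type $!\mathbf{Nat}_2\multimap\mathbf{NBool}$. This adds no constraint, as $\mathbf{NBool}$ contains all projects on the result ports. (The measurement produced by an execution is finite. If $M'$ is the part of $M$ within the word ports, then $(1,M')$ is orthogonal to all representations, hence to their biorthogonal $!\mathbf{Nat}_2$.)

**Definition 2 (Tests).** Let $\mathrm{Id}$ and $\mathrm{Rot}$ be the following one-state graphings on the result ports, whose edges all have source $\langle\mathtt r\rangle$ and weight $\mathbf 1$. The only edge of $\mathrm{Id}$ is the identity. The graphing $\mathrm{Rot}$ has an edge $x\mapsto x+\theta\bmod1$ for each finitely supported rational sequence $\theta$. Put

$$\mathcal T_-=\{(\zeta,\mathrm{Id}):\zeta\ne0\},\qquad \mathcal T_{\rm rot}=\{(\zeta,\mathrm{Rot}):\zeta\ne0\}.$$

The result of running $M$ on $W$ is the project $(0,M::W)$, since $m(1)=0$. We say that $M$ *passes* a test on $W$ if this project is orthogonal to every member of the test. It *computes* $L$ if, for every word $w$ and every representation $W$ of $w$, it passes on $W$ exactly when $w\in L$. Computing a language thus includes the uniformity required in [8].

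### 3.3 Tests as Cycles in a Finite Graph

Fix a plain $\mathfrak m_k$-machine $M$ with dialect $D$, and a word $w$. A *configuration* $(f,q,p)$ consists of a port, a state and a tuple $p\in\mathbb Z_n^k$. There are two kinds of step:

- a *machine step* $(f,q,p)\to(f',q',\sigma p)$, for each edge $(f,q)\xrightarrow{\sigma}(f',q')$;
- a *word step* $((a_{p_1},d),q,p)\to((a_{p_1+d},-d),q,(p_1+d,p_2,\dots,p_k))$.

An *excursion* from $(q,p)$ to $(q',p')$ is an alternating sequence of machine and word steps from $(\mathtt r,q,p)$ to $(\mathtt r,q',p')$, beginning and ending with a machine step. Let $G_w$ be the directed graph on $D\times\mathbb Z_n^k$ with an arc wherever there is an excursion. Let $\bar G_w$ be its image on $D$, obtained by forgetting positions. In these graphs, a cycle means a nonempty closed walk.

**Lemma 3.** *On any representation $W$ of $w$, the machine $M$ fails $\mathcal T_-$ if and only if $G_w$ has a cycle. It fails $\mathcal T_{\rm rot}$ if and only if $\bar G_w$ has a cycle.*

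*Proof.* Send $t\in[0,1)$ to $j$ if $t\in I_j$, and to $0$ if $t$ lies in no $I_j$. Applied to the first $k$ coordinates, this map turns each use of an edge of $M$ or $W$ into a step. A closed trajectory between $M::W$ and $\mathrm{Id}$ therefore gives a cycle of $G_w$. One between $M::W$ and $\mathrm{Rot}$ gives a cycle of $\bar G_w$. By $(\ast)$, failure implies a cycle.

Conversely, let $C_p=I_{p_1}\times\dots\times I_{p_k}\times[0,1)\times\cdots$. Since $M$ is plain, each step from $p$ to $p'$ comes from an edge that maps all of $C_p$ onto $C_{p'}$. This edge permutes the first $k$ offsets and fixes the later coordinates. Also, any cube $C_p$ is mapped onto any other by an edge of $\mathrm{Rot}$ that fixes the offsets and the later coordinates.

In both cases, then, a cycle of the finite graph gives a cycle $\pi$ between $M::W$ and the test graphing that maps some $\{\mathtt r\}\times C_p$ onto itself by permuting $k$ offsets. So $\phi_\pi^{k!}$ is the identity on a set of measure $N^{-k}$, and the test fails by $(\ast)$. ∎

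Neither graph depends on $W$. Every plain machine therefore computes a language with respect to each test.

**Definition 4.** A plain machine is *anchored* if, whenever $G_w$ has a cycle, it has one through a vertex of the form $(q,\vec0)$.

This holds, for example, if every excursion ends with all positions on the marker.

## 4 Characterising the Nondeterministic Hierarchy

### 4.1 Multihead Automata

We use the automata of [8]. A *$k$-head automaton* has finitely many states, including distinct states $\mathsf{init}$ and $\mathsf{rej}$, and a set of transitions

$$t=(q,\vec s,j,d,q'),\qquad \vec s\in\Gamma^k,\quad 1\le j\le k,\quad d=\pm1 .$$

This transition *starts from* $(q,\vec s)$: it applies in state $q$ when the heads read $\vec s$. It moves head $j$ by $d$ on the circle $\mathbb Z_n$ and enters $q'$. Runs begin in $\mathsf{init}$ with all heads on the marker.

The automaton *rejects* $w$ if some run reaches $\mathsf{rej}$. Its language is the set of words it does not reject. These languages form $\mathrm{co2NFA}(k)$, and $\mathrm{co2NFA}(\infty)$ is the union over $k$. Classically, $\mathrm{co2NFA}(1)$ is the class of regular languages and $\mathrm{co2NFA}(\infty)$ is coNLogspace (see [6] for the latter).

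By adding a final phase, we may assume that $\mathsf{rej}$ is entered only with all heads on the marker. When describing automata we allow stationary moves, each standing for a step forward and a step back.

### 4.2 Automata as Machines

To move head $j$, we swap it into the first coordinate, let the word act, and swap it back.

**Theorem 5 (Soundness).** *Every language in $\mathrm{co2NFA}(k)$ is computed, with respect to both tests, by an anchored plain $\mathfrak m_k$-machine.*

*Proof.* Let $A$ be a $k$-head automaton. The dialect of the machine is the set of transitions of $A$, together with one extra state $\circ$. For $t=(q,\vec s,j,d,q')$, let $f_t$ be the port $(s_j,d)$. Let $\tau_t$ be the transposition $(1\ j)$, which is the identity if $j=1$. For each such $t$, take the edges

$$\begin{aligned}
(\mathtt r,\circ)&\xrightarrow{\ \tau_t\ }(f_t,t)&&\text{if $t$ starts from }(\mathsf{init},\vec\star),\\
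((b,-d),t)&\xrightarrow{\tau_u\tau_t}(f_u,u)&&\text{if $b\in\Gamma$ and $u$ starts from }(q',\vec s\,[s_j:=b]),\\
((\star,-d),t)&\xrightarrow{\ \tau_t\ }(\mathtt r,\circ)&&\text{if }q'=\mathsf{rej}.
\end{aligned}$$

An excursion passes through a sequence of transitions $t_1,\dots,t_\ell$. Its effect on positions splits into blocks "$\tau_t$, word step, $\tau_t$", one for each transition. The block of $t$ checks that position $p_j$ carries $s_j$, adds $d$ to $p_j$, and reports the new symbol $b$. Hence a rejecting run gives an excursion from $(\circ,\vec0)$ to itself.

Conversely, take any excursion, starting from $(\circ,p)$. The symbol recorded for head $j$ remains $\star$ until that head first moves, so its first move checks that $p_j=0$. Entries that never move play no part and may be replaced by $0$. We may thus assume $p=\vec0$. By induction, the vector $\vec s$ of each transition is then the tuple of symbols actually under the heads. So $t_1,\dots,t_\ell$ is a rejecting run.

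Thus $G_w$ has a loop at $(\circ,\vec0)$ if $A$ rejects $w$, and has no arc otherwise. Lemma 3 concludes. ∎

### 4.3 Machines as Automata

For the one-head case we use the theorem of Büchi and Elgot [3, 4]: a set of finite words definable in monadic second-order logic is regular.

**Theorem 6 (Completeness).** *Let $M$ be a plain $\mathfrak m_k$-machine. For each condition below, there is an automaton with the stated number of heads that rejects exactly the words $w$ satisfying it.*

- *(a) $G_w$ has a cycle through some $(q,\vec0)$: $k$ heads.*
- *(b) $\bar G_w$ has a cycle: $k$ heads.*
- *(c) $G_w$ has a cycle: $2k$ heads, or one head if $k=1$.*

*Proof.* A $k$-head automaton can follow excursions nondeterministically. It represents $(f,q,p)$ by storing $f$, $q$ and a permutation $\eta$ such that head $\eta(l)$ is at $p_l$. It alternates the two kinds of step:

- For a machine step, it chooses an applicable edge, updates $f$ and $q$, and replaces $\eta$ by $\eta\sigma^{-1}$.
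- For a word step from $f=(s,d)$, it checks that head $\eta(1)$ reads $s$ and moves that head by $d$. It then sets $f=(b,-d)$, where $b$ is the new symbol.

(a) Guess $q$ and follow one or more consecutive excursions from $(q,\vec0)$. Reject if one ends in state $q$ with all heads reading $\star$.

(b) Guess $q$ and follow one or more excursions from state $q$, moving the heads to arbitrary positions before each. Reject if one ends in state $q$.

(c) Guess $(q,p)$, moving heads $l$ and $k+l$ together to $p_l$. Follow one or more consecutive excursions with the first $k$ heads, and stop at the end of one in state $q$. For each $l$, advance heads $\eta(l)$ and $k+l$ together until one reads $\star$. Reject if both do so for every $l$, which means that the positions were equal.

Finally, let $k=1$. A set of configurations is then a tuple, of fixed length, of sets of positions of $\star w$. Steps are first-order definable, so excursions, being a reachability relation, are definable in monadic second-order logic. The graph $G_w$ has a cycle exactly when some nonempty set of vertices contains a successor of each of its members. This condition is therefore regular, and one head suffices. ∎

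**Remark 7.** The automaton of [8, §4.3] detects a return to the starting configuration by comparing the symbols under the heads. Symbols determine positions on the marker, but not elsewhere. Consider the plain $\mathfrak m_1$-machine

$$(\mathtt r,q)\to((0,+),q),\qquad((0,-),q)\to(\mathtt r,q).$$

On the word $00$, its only excursion goes from $(q,1)$ to $(q,2)$. The state and the symbol recur, although $G_w$ has no cycle.

Nor is it enough to search from the marker. Replace the second edge by $((0,-),q)\to((0,-),q)$ and $((0,+),q)\to(\mathtt r,q)$. The only excursion on $00$ is now a loop at $(q,1)$. A related difficulty with cycles is noted, for another test, in [10, §2.4].

### 4.4 Machines with Arbitrary Sources

This subsection is not needed for the characterisation. It decides (S) as printed, where sources are arbitrary measurable sets.

**Lemma 8.** *There is a Borel colouring $c:[0,1)\to\{0,1\}^*$ with the following property. For all $N\geq1$ and all words $c_0,\dots,c_{N-1}$, a non-null set of $u\in[0,1)$ satisfies $c((h+u)/N)=c_h$ for every $h<N$.*

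*Proof.* Treat the countably many requirements in turn, keeping the set of points already coloured compact and nowhere dense. At a given stage, the $u$ for which some $(h+u)/N$ is already coloured form a nowhere dense set. Choose an open subinterval of $(0,1)$ avoiding them, and inside it a compact nowhere dense set $K$ of positive measure. Give $(h+K)/N$ the colour $c_h$ for each $h$. Points that are never coloured receive the empty word $\varepsilon$. ∎

**Theorem 9.** *Every language $L\subseteq\{0,1\}^*$ is computed by an $\mathfrak m_2$-machine, with respect to both tests. In particular, (S) is false for $2\le i\le\infty$.*

*Proof.* Let $\tau=(1\ 2)$. Take the following finitely many edges, where $b\in\{0,1\}$ and $s,s'\in\Gamma$. The condition on the right defines the source.

$$\begin{array}{lrcll}
1.&(\mathtt r,q_0)&\xrightarrow{\rm id}&((\star,+),q_1)&\quad c(x_2)=\varepsilon\\
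2.&((b,-),q_1)&\xrightarrow{\tau}&((s,+),q_2)&\quad c(x_1)=c(x_2)\,b\\
3.&((s,-),q_2)&\xrightarrow{\tau}&((s',+),q_1)&\quad c(x_1)=c(x_2)\\
4.&((\star,-),q_1)&\xrightarrow{\tau}&((s,+),q_3)&\quad c(x_2)\notin L\\
5.&((\star,-),q_3)&\xrightarrow{\tau}&(\mathtt r,q_0)&\quad\text{no condition}
\end{array}$$

Fix any representation of $w$. A trajectory from $\langle\mathtt r\rangle$ to $\langle\mathtt r\rangle$ uses these edges in the order $1,(2,3)^*,4,5$, with word edges in between. Call the two coordinates that start in first and second place the *leader* and the *follower*.

The leader must start in $I_0$. It advances one cell at a time, and edge 4 is used when it first returns to $I_0$. The follower starts with colour $\varepsilon$, and each pair $2,3$ appends to this colour the letter just reached by the leader. The follower therefore has colour $w$ at edge 4, which forces $w\notin L$. So both tests are passed if $w\in L$.

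Now let $w\notin L$. Lemma 8 gives a non-null set $K$ such that

$$c((h_j+u)/N)=a_1\cdots a_j\qquad(u\in K,\ 0\le j<n).$$

Start from any point of $\langle\mathtt r\rangle$ with $x_1,x_2\in(h_0+K)/N$, and choose the target ports to match the symbols of the current cells. All source conditions then hold. Each coordinate makes one full turn, and the number of swaps is even, so the point returns to itself. These points form a non-null set, and both tests fail by $(\ast)$.

The last assertion follows because $\mathfrak m_2\subseteq\mathfrak m_i$ and $\mathrm{co2NFA}(i)$ is countable. ∎

**Theorem 10.** *Statement (S) holds for $i=1$, with arbitrary measurable sources.*

*Proof.* By Theorem 5, it suffices to show that a language $L$ computed by an $\mathfrak m_1$-machine with respect to $\mathcal T_-$ is regular.

Write $x=(t,y)$ with $t=x_1$. Let the *colour* $c(t,y)$ be the set of machine edges whose source contains $x$ at the relevant port. There are finitely many colours. Let $C(y)$ be the set of colours taken on a non-null set of $t$. Call a set of colours *available* if it is contained in $C(y)$ for a non-null set of $y$.

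For a colouring $\gamma$ of $\mathbb Z_n$, define $G_{w,\gamma}$ like $G_w$, allowing at position $j$ only the machine edges in $\gamma(j)$. We claim that

$$w\notin L\iff G_{w,\gamma}\text{ has a cycle for some $\gamma$ with available range}.$$

As in Theorem 6, the right-hand side is definable in monadic second-order logic, so the claim suffices.

Suppose $w\notin L$, and fix a representation. By Fubini's theorem, for almost every $(t,y)$ the set $C(y)$ is available and contains $c(t+\theta\bmod 1,y)$ for all rational $\theta$. By $(\ast)$, some closed trajectory starts at such a point. If $t$ lies in one of the cells, let $\gamma(j)=c(t_j,y)$, where $t_j\in I_j$ has the same offset as $t$. Otherwise the trajectory uses no word edge, and we let $\gamma$ be constantly $c(t,y)$. In either case the trajectory gives a cycle of $G_{w,\gamma}$.

Conversely, suppose that $G_{w,\gamma}$ has a cycle and $\gamma$ has available range. For each $y$ such that $C(y)$ contains this range, Lebesgue's density theorem gives distinct density points $t_j$ of the sets $\{t:c(t,y)=\gamma(j)\}$. For large $N$, the cells $I_j\ni t_j$ are distinct, and colour $\gamma(j)$ fills more than a fraction $1-1/n$ of $I_j$. A non-null set of offsets then has the prescribed colour in all $n$ cells.

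There are only countably many representations, so one of them serves a non-null set of $y$. On this representation the cycle gives a non-null set of closed trajectories, since neither the offset nor $y$ ever changes. Hence $w\notin L$. ∎

## 5 Conclusion

The two simulations give the characterisation announced in the introduction.

**Theorem 11.** *For every $i\in\{1,2,\dots,\infty\}$ and every language $L$, the following are equivalent:*

1. *$L\in\mathrm{co2NFA}(i)$;*
2. *$L$ is computed by an anchored plain $\mathfrak m_i$-machine with respect to $\mathcal T_-$;*
3. *$L$ is computed by a plain $\mathfrak m_i$-machine with respect to $\mathcal T_{\rm rot}$.*

*For $i=1$ and $i=\infty$, the word "anchored" can be omitted. For the other values of $i$, omitting it gives a class between $\mathrm{co2NFA}(i)$ and $\mathrm{co2NFA}(2i)$.*

*Proof.* Let $i$ be finite. Theorem 5 shows that 1 implies 2 and 3. By Lemma 3, parts (a) and (b) of Theorem 6 give the converses, and part (c) gives the assertions without anchoring. The case $i=\infty$ follows, since an $\mathfrak m_\infty$-machine has finitely many edges and is thus an $\mathfrak m_k$-machine for some $k$. ∎

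### 5.1 The Logical View

The maps of $\mathrm{Rot}$ are generated by permutations and by translations of the first coordinate modulo $1$. They already belong to the model of Elementary Linear Logic used in [8]. Condition 3 therefore describes the whole hierarchy inside that model, by orthogonality to a single test. By Lemma 3, the original test does the same for plain machines exactly if the $2k$ heads of Theorem 6(c) can always be reduced to $k$. We leave this question open.

### 5.2 The Geometric View

Monien [7] proved that $\mathrm{co2NFA}(k)\subsetneq\mathrm{co2NFA}(k+1)$ for all $k$, so the actions $\mathfrak m_k$ yield distinct classes in Theorem 11. With arbitrary measurable sources, Theorem 9 shows that all the actions with $k\ge2$ yield the same class. An invariant meant to separate these classes must therefore take into account the permitted sources as well as the group action.

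## References

1. C. Aubert and T. Seiller. Characterizing co-NL by a group action. *Mathematical Structures in Computer Science* 26, 2016. arXiv:1209.3422.
2. S. Bellantoni and S. Cook. A new recursion-theoretic characterization of the polytime functions. *Computational Complexity* 2, 1992.
3. J. R. Büchi. Weak second-order arithmetic and finite automata. *Zeitschrift für mathematische Logik und Grundlagen der Mathematik* 6, 1960.
4. C. C. Elgot. Decision problems of finite automata design and related arithmetics. *Transactions of the American Mathematical Society* 98, 1961.
5. J.-Y. Girard. Normativity in logic. In *Epistemology versus Ontology*, Springer, 2012.
6. J. Hartmanis. On non-determinancy in simple computing devices. *Acta Informatica* 1, 1972.
7. B. Monien. Two-way multihead automata over a one-letter alphabet. *RAIRO Informatique Théorique* 14, 1980.
8. T. Seiller. Interaction graphs: Nondeterministic automata. arXiv:1609.07895, 2016.
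9. T. Seiller. Interaction graphs: Graphings. *Annals of Pure and Applied Logic* 168(2), 2017. arXiv:1405.6331.
10. T. Seiller. Probabilistic complexity classes through semantics. arXiv:2002.00009, 2020.
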